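\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\GCH}{{\rm GCH}}
\newcommand{\ZFC}{{\rm ZFC}}
\renewcommand{\emptyset}{\varnothing}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\forces}{\Vdash}
\newcommand{\restrict}{\upharpoonright}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Refl}{Refl}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{restatesquare}{Theorem \ref{thm_square}}
\newtheorem*{restatereflection}{Theorem \ref{thm_reflection}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

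\begin{document}

\title[Forcing $\square_n(\kappa)$ with $\Pi^1_n$-reflection]
{Forcing $\square_n(\kappa)$ to hold with $\Pi^1_n$-reflection from an optimal hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The principle $\square_n(\kappa)$ is the version of $\square(\kappa)$ for $n$-clubs, and $\Refl_n(\kappa)$ is the version of stationary reflection for $\Pi^1_n$-indescribable sets. Cody, Gitman and Lambie-Hanson forced $\square_1(\kappa)$ to hold at a $\kappa^+$-weakly compact cardinal, obtained $\square_1(\kappa)+\Refl_1(\kappa)$ from a $\Pi^1_2$-indescribable cardinal, and asked whether these results extend to $n>1$. We extend both to every $n\geq1$, and we reduce the hypothesis of the second to the optimal one. If $\kappa$ is $\Pi^1_n$-indescribable, then $\square_n(\kappa)$ can be forced while preserving all $\Pi^1_n$-indescribable subsets of cardinals $\beta\leq\kappa$, and while preserving $\Refl_n(\kappa)$. Moreover, $\square_n(\kappa)+\Refl_n(\kappa)$ is equiconsistent with $\Refl_n(\kappa)$ alone, and with the $\Pi^1_n$ analogue of a Mekler--Shelah reflection cardinal. Its consistency strength is strictly below that of a $\Pi^1_{n+1}$-indescribable cardinal.
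\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the principles $\square_n(\kappa)$, which are to $\Pi^1_n$-indescribable sets what $\square(\kappa)$ is to stationary sets, and the amount of reflection with which they can coexist. We first review the classical situation.

Todor\v{c}evi\'c's principle $\square(\kappa)$ \cite{Todorcevic} provides a coherent sequence of clubs of length $\kappa$ with no thread. It rules out the weak compactness of $\kappa$, and even the simultaneous reflection of pairs of stationary sets. It is nevertheless compatible with the reflection of each single stationary set (see Hayut and Lambie-Hanson \cite{HLH}). Mekler and Shelah \cite{MS} found the exact consistency strength of a regular cardinal all of whose stationary subsets reflect. It is that of a \emph{reflection cardinal}, one carrying a normal ideal in which every positive set has a positive set of reflection points, and it lies strictly below weak compactness.

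By work of Sun \cite{Sun} and Hellsten \cite{Hellsten}, the $\Pi^1_n$-indescribable subsets of a $\Pi^1_n$-indescribable cardinal are exactly the sets meeting every \emph{$n$-club}. So both of the classical principles have higher versions. The principle $\square_n(\kappa)$ provides an unthreadable coherent sequence of $n$-clubs. The principle $\Refl_n(\kappa)$ says that $\kappa$ is $\Pi^1_n$-indescribable and that each of its $\Pi^1_n$-indescribable subsets has a $\Pi^1_n$-indescribable proper initial segment. (Definitions are collected in Section~\ref{sec_principles}.) At a $\Pi^1_{n+1}$-indescribable cardinal the first fails and the second holds. Brickhill and Welch \cite{BW} constructed higher square sequences in $L$, and Bagaria and Cody \cite{BC} have recently carried such constructions through all levels $\xi<\kappa^+$ of indescribability. In $L$, however, $\Refl_n(\kappa)$ is equivalent to $\Pi^1_{n+1}$-indescribability, by Bagaria, Magidor and Sakai \cite{BMS}, so the two principles never hold together there.

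Cody, Gitman and Lambie-Hanson \cite{CGL} proved two forcing theorems for $n=1$, both under $\GCH$ and both preserving cofinalities. The first adds a $\square_1(\kappa)$-sequence and preserves the $\kappa^+$-weak compactness of $\kappa$. The second starts from a $\Pi^1_2$-indescribable cardinal and makes $\square_1(\kappa)$ and $\Refl_1(\kappa)$ hold at a $\kappa^+$-weakly compact cardinal. They asked whether, for $n>1$, one can force $\square_n(\kappa)$ to hold nontrivially at a $\Pi^1_n$-indescribable cardinal, and whether $\square_n(\kappa)$ is consistent with $\Refl_n(\kappa)$ \cite[Questions 8.1 and 8.2]{CGL}. Our first theorem answers the first question.

\begin{theorem}\label{thm_square}
Suppose $1\leq n<\omega$ and $\kappa$ is $\Pi^1_n$-indescribable. There is a forcing extension, cofinality-preserving if $\GCH$ holds, in which
\begin{enumerate}
\item $\square_n(\kappa)$ holds,
\item for $1\leq m\leq n$ and $\beta\leq\kappa$, a set $A\in P(\beta)^V$ is $\Pi^1_m$-indescribable in $\beta$ if and only if it was so in $V$, and
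\item $\kappa$ is $\kappa^+$-$\Pi^1_n$-indescribable if it was so in $V$.
\end{enumerate}
\end{theorem}

For $X\subseteq\kappa$, let $\Tr_n(X)$ be the set of $\alpha<\kappa$ such that $X\cap\alpha$ is $\Pi^1_n$-indescribable in $\alpha$. By an \emph{$n$-reflection ideal} we mean a proper normal ideal $J$ on $\kappa$ that contains the $\Pi^1_n$-indescribability ideal and whose positive sets are closed under $\Tr_n$. We call it \emph{strong} if its dual filter is also closed under $\Tr_n$. Every cardinal satisfying $\Refl_n(\kappa)$ carries an $n$-reflection ideal, and every $\Pi^1_{n+1}$-indescribable cardinal carries a strong one. Our main theorem answers the second question.

\begin{theorem}\label{thm_reflection}
Suppose $1\leq n<\omega$ and $J$ is an $n$-reflection ideal on $\kappa$. There is a forcing extension, cofinality-preserving if $\GCH$ holds, in which
\begin{enumerate}
\item $\square_n(\kappa)$ holds,
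\item $\Refl_n(\kappa)$ holds, and
\item $\kappa$ is $\kappa^+$-$\Pi^1_n$-indescribable, provided that $J$ is strong.
\end{enumerate}
Moreover, if $\Refl_n(\kappa)$ holds in $V$, then it holds in the extension of Theorem~\ref{thm_square}.
\end{theorem}

This improves on \cite{CGL} even for $n=1$, because the hypothesis is now the best possible.

\begin{corollary}\label{cor_equi}
For $1\leq n<\omega$, the following are equiconsistent over $\ZFC$.
\begin{enumerate}
\item $\square_n(\kappa)$ and $\Refl_n(\kappa)$ both hold for some $\kappa$.
\item $\Refl_n(\kappa)$ holds for some $\kappa$.
\item Some cardinal carries an $n$-reflection ideal.
\end{enumerate}
If there is a $\Pi^1_{n+1}$-indescribable cardinal, then {\rm(1)} is consistent, even with $\kappa$ being $\kappa^+$-$\Pi^1_n$-indescribable. So this statement has strictly smaller consistency strength than a $\Pi^1_{n+1}$-indescribable cardinal.
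\end{corollary}

Cody and Sakai \cite[Question 3]{CS} had asked for the consistency strength of $\Refl_n(\kappa)$, and had suggested an answer of this form.

The obstacle for $n>1$, identified in \cite{CGL}, is that a thread which is generic only over the target of an elementary embedding can destroy the correctness of that model. We do not lift embeddings. We use an Easton-support iteration whose stage $\beta$ adds a subset of $\beta$ for each node of a forest of height $n+1$. A node is \emph{dead} if it has a live child, and \emph{live} otherwise. Each stage $\beta<\kappa$ has a distinguished live root, which yields the $\beta$-th entry of the square sequence. Stage $\kappa$ has only dead copies of this root, and a back-and-forth argument shows that $\Pi^1_n$-statements about the other generic sets do not detect the difference. Additional coordinates, called \emph{markers}, ensure that the generic at $\beta$ almost always restricts to a ground-model rearrangement of part of an earlier generic. This lets us reduce reflection in the extension to reflection in $V$, with no iteration to destroy non-reflecting sets.

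Several ingredients come from earlier work. Controlling $\Pi^1_n$-truth by layers of forcing that undo one another, together with isomorphisms between the resulting posets, is an idea of Hauser \cite{Hauser}; related arguments appear in Jech and Shelah \cite{JS}. The forests are uncountable versions of the back-and-forth trees of computable structure theory \cite{HW}. The coherence requirement on our conditions, and the strategy witnessing their closure, are modelled on Hellsten's $1$-club shooting \cite{Hellsten} and the threading forcing of \cite{CGL}. Reflecting a name by reflecting a ground-model sequence of conditions is a method used in \cite{MS} and \cite{CS}; like \cite{CS}, we combine it with Hamkins's lottery sums \cite{Lottery}. Generalized reflection cardinals were used for the related notion of hyperstationarity by Bagaria, Magidor and Mancilla \cite{BMM}.

Section~\ref{sec_principles} contains the definitions and the basic facts on reflection ideals. We define the forcing in Section~\ref{sec_forcing} and analyze indescribability in the extension in Section~\ref{sec_preserving}. Theorems \ref{thm_square} and \ref{thm_reflection} are proved in Sections \ref{sec_square} and \ref{sec_reflection}. Section~\ref{sec_simultaneous} treats simultaneous reflection.

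\section{The principles $\square_n(\kappa)$ and $\Refl_n(\kappa)$}\label{sec_principles}

Our notation follows \cite{CGL}. A set $S\subseteq\beta$ is \emph{$\Pi^1_m$-indescribable} in $\beta$ if each true statement $V_\beta\models\varphi(X)$, with $\varphi$ a $\Pi^1_m$-formula and $X\subseteq V_\beta$, reflects to some $\alpha\in S$, meaning that $V_\alpha\models\varphi(X\cap V_\alpha)$. For $m=0$ this says that $\beta$ is inaccessible and $S$ is stationary. We write $\Pi^1_m(\beta)$ for the ideal of sets that are not $\Pi^1_m$-indescribable; it is improper unless $\beta$ is $\Pi^1_m$-indescribable. For an ideal $J$, the positive sets and the dual filter are $J^+$ and $J^*$. For $X\subseteq\beta$ we put
\[\Tr_m(X)=\{\alpha<\beta: X\cap\alpha\in\Pi^1_m(\alpha)^+\}.\]

We use the following standard facts, where $m\geq1$ and $\beta$ is inaccessible. For the first three, which go back to L\'evy, see \cite[Section 6]{Kanamori}. The fourth follows by reflecting twice.
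\begin{enumerate}
\item[(F1)] $\Pi^1_m(\beta)^*$ is a normal, possibly improper, filter. It includes $\Pi^1_{m-1}(\beta)^*$, and so all clubs, and it contains the set of inaccessibles below $\beta$.
\item[(F2)] There is a $\Pi^1_m$-formula $\upsilon_m$, independent of $\beta$, with the following property: $Y\in\Pi^1_m(\beta)^*$ if and only if there is $X\subseteq V_\beta$ such that $V_\beta\models\upsilon_m(X)$ and $Y$ contains every inaccessible $\alpha<\beta$ with $V_\alpha\models\upsilon_m(X\cap V_\alpha)$.
\item[(F3)] If $X\in\Pi^1_{m-1}(\beta)^+$, then $\Tr_{m-1}(X)\in\Pi^1_m(\beta)^*$.
\item[(F4)] For $k\geq0$, if $\Tr_k(X)\in\Pi^1_k(\beta)^+$, then $X\in\Pi^1_k(\beta)^+$.
\end{enumerate}

From now on $1\leq n<\omega$ is fixed. A set $C\subseteq\beta$ is an \emph{$n$-club} if $C\in\Pi^1_{n-1}(\beta)^+$ and $\Tr_{n-1}(C)\subseteq C$. When $\beta$ is $\Pi^1_n$-indescribable, the $n$-clubs generate $\Pi^1_n(\beta)^*$ \cite{Sun,Hellsten}.

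\begin{definition}[\cite{CGL}]
Suppose $\Tr_{n-1}(\kappa)$ is cofinal in $\kappa$. A sequence $\langle C_\beta:\beta\in\Tr_{n-1}(\kappa)\rangle$ is a \emph{coherent sequence of $n$-clubs} if each $C_\beta$ is an $n$-club in $\beta$ and $C_\beta\cap\alpha=C_\alpha$ for all $\alpha\in\Tr_{n-1}(C_\beta)$. A \emph{thread} is an $n$-club $C\subseteq\kappa$ with $C\cap\alpha=C_\alpha$ for all $\alpha\in\Tr_{n-1}(C)$. The principle $\square_n(\kappa)$ says that some coherent sequence of $n$-clubs has no thread.
\end{definition}

To iterate the trace, fix a surjection $h_\zeta:\kappa\to\zeta$ for each limit $\zeta<\kappa^+$. For $X\subseteq\kappa$ let $T^0(X)=X$ and
\[T^{\zeta+1}(X)=X\cap\Tr_n(T^\zeta(X)),\qquad
T^\zeta(X)=X\cap\mathop{\triangle}_{\eta<\kappa}T^{h_\zeta(\eta)}(X)\quad(\zeta\text{ limit}).\]
The cardinal $\kappa$ is \emph{$\kappa^+$-$\Pi^1_n$-indescribable} if $T^\zeta(\kappa)\in\Pi^1_n(\kappa)^+$ for all $\zeta<\kappa^+$. This does not depend on the maps $h_\zeta$, and for $n=1$ it is the $\kappa^+$-weak compactness of \cite{CGL}.

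\begin{lemma}\label{lem_refl_ideal}
If $\Refl_n(\kappa)$ holds, then $\Pi^1_n(\kappa)$ is an $n$-reflection ideal.
\end{lemma}

\begin{proof}
Let $X\in\Pi^1_n(\kappa)^+$ and let $C$ be an $n$-club. Then $X\cap C$ is positive, so there is $\alpha\in\Tr_n(X\cap C)$. This $\alpha$ lies in $\Tr_n(X)$ and in $\Tr_{n-1}(C)\subseteq C$. Thus $\Tr_n(X)$ meets every $n$-club.
\end{proof}

The next proof adapts the argument of Mekler and Shelah \cite{MS} for reflection cardinals.

\begin{proposition}\label{prop_below}
If $\lambda$ is $\Pi^1_{n+1}$-indescribable, then $\lambda$ carries a strong $n$-reflection ideal, and so do unboundedly many $\kappa<\lambda$.
\end{proposition}

\begin{proof}
By (F1) and (F3), the $n$-trace of every set in $\Pi^1_{n+1}(\lambda)^+$ lies in $\Pi^1_{n+1}(\lambda)^*$. So $\Pi^1_{n+1}(\lambda)$ is a strong $n$-reflection ideal. It now suffices to show that, for inaccessible $\kappa$, the existence of such an ideal is uniformly $\Pi^1_{n+1}$ over $V_\kappa$.

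The strong $n$-reflection ideals on $\kappa$ are exactly the families $K\subseteq P(\kappa)$ that omit $\kappa$ and obey these rules:
\begin{enumerate}
\item[(i)] $\Pi^1_n(\kappa)\subseteq K$;
\item[(ii)] any subset of a union of two members of $K$, or of a diagonal union of members of $K$, is in $K$;
\item[(iii)] if $\Tr_n(X)\in K$, then $X\in K$;
\item[(iv)] if $\kappa\setminus X\in K$, then $\kappa\setminus\Tr_n(X)\in K$.
\end{enumerate}
So there is no such ideal if and only if $\kappa$ belongs to the least family obeying the rules. Each rule has at most $\kappa$ premises. Hence this happens if and only if $\kappa$ has a derivation, that is, a sequence of length less than $\kappa^+$ ending with $\kappa$ in which each term follows from earlier ones by a rule.

A derivation, with the premises used at each step, is coded by a subset of $V_\kappa$. Well-foundedness of its index order and correctness of the uses of (ii)--(iv) are first-order over $V_\kappa$. For each term $X_i$ introduced by (i), include in the code a set $A_i$ witnessing $\kappa\setminus X_i\in\Pi^1_n(\kappa)^*$ as in (F2). The only requirement that is not first-order is then $\forall i\,\upsilon_n(A_i)$, which is $\Pi^1_n$. So the existence of a derivation is $\Sigma^1_{n+1}$.
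\end{proof}

\section{Adding coherent families of sets by forcing}\label{sec_forcing}

We begin with the index sets of our posets. \emph{All diagrams, subdiagrams and embeddings in this paper are elements of the ground model $V$}, even when they are mentioned in a forcing extension.

\begin{definition}
Let $\beta$ be inaccessible. A \emph{$\beta$-diagram} is a set $D$, partitioned into \emph{nodes} and \emph{markers}, with the following structure.
\begin{enumerate}
\item Each node has a \emph{rank} in $\{0,\dots,n\}$. Nodes of rank $n$ are \emph{roots} and nodes of rank $0$ are \emph{leaves}. Each node of rank $k<n$ has a \emph{parent} of rank $k+1$, of which it is a \emph{child}.
\item Each root $s$ has a \emph{color} $Z_s\subseteq\beta$.
\item Each node has a \emph{status}, either \emph{live} or \emph{dead}. Leaves are live, and the parent of a live node is dead.
\item Each marker $a$ has a function $d_a$ from $\beta$ to the nodes. Distinct markers have distinct functions.
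\end{enumerate}
The diagram is \emph{rich} if
\begin{itemize}
\item each $Z\subseteq\beta$ is the color of $\beta^+$ many dead roots,
\item each node of rank at least $2$ has $\beta^+$ many dead children,
\item each dead node has $\beta^+$ many live children, and
\item each function from $\beta$ to the nodes is $d_a$ for some marker $a$.
\end{itemize}
An \emph{embedding} of $\beta$-diagrams is an injection $e$ that sends nodes to nodes and markers to markers, preserves ranks, parents and colors, and satisfies $d_{e(a)}=e\circ d_a$. It is \emph{$k$-faithful} if it preserves the status of all nodes of rank at most $k$, and \emph{faithful} if it is $n$-faithful.
\end{definition}

For $\delta\leq\beta$, a set $v\subseteq D$ is \emph{$\delta$-complete} if it is closed under parents and $d_a[\delta]\subseteq v$ for all markers $a\in v$. A \emph{subdiagram} is a $\beta$-complete subset. Every subset of $D$ of size at most $\beta$ lies in a subdiagram of size at most $\beta$. Suppose that $\alpha<\beta$ is inaccessible, $v\in V$ is $\alpha$-complete, and the functions $d_a\restrict\alpha$ for $a\in v$ are distinct. Then we say that $v|\alpha$ \emph{is defined}, and we let it be the $\alpha$-diagram on $v$ obtained by replacing each $Z_s$ by $Z_s\cap\alpha$ and each $d_a$ by $d_a\restrict\alpha$.

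\begin{lemma}\label{lem_extension}
Suppose $D$ is a rich $\beta$-diagram, $U'$ is a $\beta$-diagram of size at most $\beta$, $U\subseteq U'$ is a possibly empty subdiagram, and $e:U\to D$ is an embedding.
\begin{enumerate}
\item If $1\leq k\leq n$ and $e$ is $k$-faithful, then $e$ extends to a $(k-1)$-faithful embedding of $U'$ into $D$.
\item Suppose $e$ is faithful. Let $g$ be a color-preserving injection from the roots of $U'$ to the roots of $D$ that agrees with $e$ and sends dead roots to dead roots. Then $e\cup g$ extends to an $(n-1)$-faithful embedding of $U'$ into $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), we treat the new nodes in order of decreasing rank. Each is sent to an unused root of the same color or to an unused child of the image of its parent. There will always be $\beta^+$ candidates. Send the new nodes of rank at least $k$ to dead nodes, which is possible since $k\geq1$. At this point every dead node of rank $k$ has a dead image.

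Send each new node $s$ of rank less than $k$ to a node of the same status. If $s$ is dead, its parent has rank at least $2$, so this is possible. If $s$ is live, its parent is dead and has rank at most $k$. The image of the parent is therefore dead and has $\beta^+$ many live children.

Let $e'$ be the resulting map on nodes. Send each marker $a$ to the unique marker of $D$ with function $e'\circ d_a$. This is injective and agrees with $e$.

For (2), start from $e\cup g$ and apply the last two paragraphs with $k=n$.
\end{proof}

Until the end of Section~\ref{sec_reflection}, fix a $\Pi^1_n$-indescribable cardinal $\kappa$ and a proper normal ideal $J\supseteq\Pi^1_n(\kappa)$ on $\kappa$. The symbols $J^+$ and $J^*$ always refer to $V$. Let
\[\mathcal Z=\begin{cases}\emptyset&\text{if }J=\Pi^1_n(\kappa),\\
\{Z\in J^*:0\notin Z\}&\text{otherwise.}\end{cases}\]

\begin{definition}
Let $\beta<\kappa$ be inaccessible. A \emph{palette} at $\beta$ is a set $P\subseteq\{Z\cap\beta:Z\in\mathcal Z\}$ in $V$ of size at most $\beta$. For each palette $P$, fix a rich $\beta$-diagram $D(\beta,P)$ on the set $2^\beta$ whose live roots are exactly
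\begin{itemize}
\item one root of color $\beta$, always denoted by $*$, and
\item $\beta^+$ many roots of each color in $P$.
\end{itemize}
These diagrams are the \emph{options} at $\beta$. There is just one \emph{option} at $\kappa$. It is a rich $\kappa$-diagram $D_\kappa$ on $2^\kappa$ with one live root of each color in $\mathcal Z$ and no other live roots. In particular, $D_\kappa$ has no root $*$.
\end{definition}

Such diagrams are easily built from the roots downwards. Note that in any option, a live root whose color contains $0$ must be $*$.

For each subdiagram $u$ of size $\beta$ of an option at $\beta\leq\kappa$, fix an enumeration of $u$ in type $\beta$, and let $u_\alpha$ consist of its first $\alpha$ elements. Then $u_\alpha|\alpha$ is defined for all inaccessible $\alpha$ in a club of $\beta$. Put
\begin{align*}
Z(u)&=\{\alpha<\beta:\alpha\in Z_s\text{ for every live root }s\in u_\alpha\},\\
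P(u,\alpha)&=\{Z_s\cap\alpha: s\in u_\alpha\text{ is a live root other than }*\}.
\end{align*}
If $\alpha<\beta$ is inaccessible, then $P(u,\alpha)$ is a palette at $\alpha$. If $\beta=\kappa$, then $Z(u)\in J^*$ by normality.

When $v$ is a subset of a $\beta$-diagram, we call an embedding $e$ of $v|\alpha$ \emph{legal} if $\alpha\in Z_s$ for every root $s\in v$ such that $e(s)$ is live.

\begin{lemma}\label{lem_faithful}
Let $u$ be as above, let $\alpha\in Z(u)$ be such that $u_\alpha|\alpha$ is defined, and let $P\supseteq P(u,\alpha)$ be a palette at $\alpha$. Then every faithful embedding of a possibly empty subdiagram of $u_\alpha|\alpha$ into $D(\alpha,P)$ extends to a legal faithful embedding $e:u_\alpha|\alpha\to D(\alpha,P)$. If $u\subseteq D_\kappa$, then $*$ is not in the range of $e$.
\end{lemma}

\begin{proof}
A faithful embedding can send only $*$ to $*$. Every other root of $u_\alpha|\alpha$ has $\beta^+$-independent room in the target: there are $\alpha^+$ many roots of $D(\alpha,P)$ with its color and status. So the given embedding extends to all the roots, preserving color and status, and Lemma~\ref{lem_extension}(2) yields a faithful $e$. It is legal because $\alpha\in Z(u)$.
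\end{proof}

We now define an Easton-support iteration $\P_{\kappa+1}$. Stage $0$ adds a Cohen real. An inaccessible stage $\beta\leq\kappa$ is the lottery sum of the posets $\Q_\beta(D)$ defined below, for $D$ an option at $\beta$; that is, it is their disjoint union with a new top element. All other stages are trivial. The generic at an inaccessible stage $\beta$ will select an option $D_\beta$ and add sets $x^\beta_b\subseteq\beta$ for $b\in D_\beta$. We write $G$ for a generic filter on $\P_{\kappa+1}$ and $G_\gamma$ for its restriction to $\P_\gamma$.

\begin{definition}\label{def_forcing}
Let $\beta\leq\kappa$ be inaccessible and let $D$ be any $\beta$-diagram. In $V[G_\beta]$, a condition $q\in\Q_\beta(D)$ consists of a \emph{height} $\delta^q<\beta$ and a function, also written $q$. The domain of $q$ is a $\delta^q$-complete subset of $D$ of size less than $\beta$, its values are subsets of $\delta^q+1$, and the following hold for each $b\in\dom(q)$.
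\begin{enumerate}
\item[(Q1)] If $b$ is a leaf with parent $t$, then $q(b)$ is closed and disjoint from $q(t)$. If $b$ is not a leaf, then $q(b)$ contains no inaccessible cardinal.
\item[(Q2)] Suppose $b$ is a root or a marker, $\alpha\leq\delta^q$ is inaccessible, and $q(b)\cap\alpha$ is stationary in $\alpha$. Let $v$ be the least $\alpha$-complete set containing $b$. Then there is an embedding $e:v|\alpha\to D_\alpha$ in $V$ such that
\[q(c)\cap\alpha=x^\alpha_{e(c)}\quad\text{for all }c\in v,\]
and such that, if $b$ is a root and $e(b)$ is live, then $\alpha\in Z_b$.
\end{enumerate}
We let $r\leq q$ if $\delta^r\geq\delta^q$, $\dom(r)\supseteq\dom(q)$, and $r(b)\cap(\delta^q+1)=q(b)$ for all $b\in\dom(q)$. A generic filter $H$ adds the sets $x_b=\bigcup\{q(b):q\in H,\ b\in\dom(q)\}$.
\end{definition}

The poset $\Q_\beta(D)$ does not depend on the status of the nodes of $D$. Any condition can be \emph{padded} to any greater height and any larger admissible domain, by keeping the old values and giving the new coordinates the value $\emptyset$. Hence the sets $x_b$ satisfy (Q1), they satisfy (Q2) at every inaccessible $\alpha<\beta$, and
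\begin{equation}\label{eq_generic}
q\in H\iff q(b)=x_b\cap(\delta^q+1)\text{ for all }b\in\dom(q).
\end{equation}

The next lemma is proved by induction on $\beta$, together with the following standard consequences of its first clause (see \cite{Cummings}). If $\gamma<\kappa$ and $\alpha$ is the least inaccessible above $\gamma$, then $|\P_{\gamma+1}|<\alpha$ and the rest of the iteration is $\alpha$-strategically closed in $V[G_{\gamma+1}]$. Therefore all the models $V[G_\gamma]$ have the same inaccessibles. For inaccessible $\beta\leq\kappa$, every sequence of ordinals of length less than $\beta$ in $V[G]$ lies in some $V[G_\gamma]$ with $\gamma<\beta$. The set
\[W_\beta=(V_\beta)^{V[G]}\]
consists of the values of the $\P_\beta$-names in $V_\beta$, and all of its subsets in $V[G]$ lie in $V[G_{\beta+1}]$. In particular, $V[G]$ and $V[G_{\beta+1}]$ agree about stationarity and indescribability in $\beta$. From here on, $V_\beta$ always denotes the rank initial segment of the ground model.

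\begin{lemma}\label{lem_basic}
Let $\beta\leq\kappa$ be inaccessible and let $D$ be a $\beta$-diagram. The following hold in $V[G_\beta]$.
\begin{enumerate}
\item $\Q_\beta(D)$ is $\beta$-strategically closed and $\beta^+$-c.c.
\item If $u\subseteq D$ is a subdiagram, $q\in\Q_\beta(D)$, and $r\leq q\restrict u$ in $\Q_\beta(u)$, then $q$ and $r$ are compatible. So $\Q_\beta(u)$ is a complete suborder of $\Q_\beta(D)$.
\item If $D$ is rich, the following are forced. The sets $x_b$ are pairwise distinct. If $b$ is a leaf, then $x_b$ is club. If $b$ is a dead node of rank $1$, then $x_b$ is nonstationary. All other $x_b$ are stationary.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) At her successor moves, Player II pads to a greater height. At a limit stage $\lambda$ she lets $\delta_\lambda$ be the supremum of the earlier heights, takes coordinatewise unions, and adds $\delta_\lambda$ to the leaves and to no other coordinate. Only (Q2) at $\alpha=\delta_\lambda$ needs checking. If $\delta_\lambda$ is inaccessible, the ordinals $\delta_{\lambda'}$ for limit $\lambda'<\lambda$ form a club in $\delta_\lambda$. Each coordinate that is not a leaf avoids a tail of this club, so (Q2) holds vacuously.

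If two conditions have the same height and agree on their common domain, then their union is a condition. The chain condition follows by the $\Delta$-system lemma.

(2) Take the height $\delta^r$ and the least $\delta^r$-complete set containing both domains. Use the values of $r$ on $\dom(r)$, the values of $q$ on $\dom(q)\setminus u$, and $\emptyset$ elsewhere. The requirements for $b\in\dom(r)$ mention only $\dom(r)$. For $b\in\dom(q)\setminus u$, the value at $b$ is contained in $\delta^q+1$, so the requirements mention only information already present in $q$.

(3) After padding to a greater successor height $\delta$, we may add $\delta$ to any single coordinate. So the $x_b$ are distinct and unbounded, and the leaves give clubs. A dead node of rank $1$ has a leaf as a child, so its set is nonstationary by (Q1). In the remaining cases $b$ is not the parent of a leaf. Given a name $\dot C$ for a club and a condition, build below it a descending $\omega$-sequence of conditions with $b$ in their domains and with increasing heights, forcing points of $\dot C$ between consecutive heights. Let $\delta$ be the supremum of the heights. Take unions, and add $\delta$ to the leaves and to $b$. Since $\delta$ has countable cofinality, this is a condition, and it forces $\delta\in\dot C\cap x_b$.
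\end{proof}

\begin{lemma}\label{lem_cofinalities}
The poset $\P_{\kappa+1}$ is $\kappa^+$-c.c. If $\GCH$ holds, it preserves all cofinalities.
\end{lemma}

\begin{proof}
For inaccessible $\beta\leq\kappa$ we have $|\P_\beta|\leq\beta$, so $\P_\beta*\dot\Q_\beta(D)$ is $\beta^+$-c.c.\ for every option $D$. There is only one option at $\kappa$, which gives the first assertion.

Assume $\GCH$ and let $\mu$ be regular. The stages above $\mu$ add no $\mu$-sequences. If $\mu\leq\kappa$ is inaccessible, then $\P_{\mu+1}$ is $\mu^+$-c.c.\ below any condition selecting an option at $\mu$. Otherwise, the iteration of the stages up to $\mu$ has a dense subset of size at most $\mu$, because an inaccessible stage $\beta$ has size $\beta^+$. In either case, no regular cardinal above $\mu$ acquires cofinality $\mu$.
\end{proof}

We need a concrete presentation of $\P_\beta*\dot\Q_\beta(D)$. Regard conditions of the iteration as partial functions. Then for inaccessible $\alpha<\beta\leq\kappa$ we have $\P_\beta=\bigcup_{\gamma<\beta}\P_\gamma\subseteq V_\beta$ and $\P_\beta\cap V_\alpha=\P_\alpha$. Let $\R_\beta(D)$ consist of the triples $p=(\bar p,\delta,\dot q)$ such that
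\begin{itemize}
\item $\bar p\in\P_\beta$ and $\delta<\beta$,
\item $\dot q$ is a function from a subset of $D$ of size less than $\beta$ to the $\P_\beta$-names in $V_\beta$, and
\item $\bar p$ forces that $b\mapsto\dot q(b)$ is a condition in $\Q_\beta(D)$ of height $\delta$.
\end{itemize}
Each condition of $\Q_\beta(D)$ appears in some $V[G_\gamma]$ with $\gamma<\beta$, and so can be padded to have its domain in $V$. Thus $\R_\beta(D)$, with the inherited order, is dense in $\P_\beta*\dot\Q_\beta(D)$. We identify $G_{\beta+1}$ with the generic filter that it induces on $\R_\beta(D_\beta)$.

We record two properties of this presentation. First, by Lemma~\ref{lem_basic}(2), an embedding $e:U\to D$ induces a complete embedding $\R_\beta(U)\to\R_\beta(D)$ by renaming coordinates. We denote it by $e$ as well. Second, membership and order in $\R_\beta(D)$ are \emph{local}. For given triples they are decided by $\P_\gamma$, for any large enough $\gamma<\beta$, and they involve the colors and the functions $d_a$ only up to the heights concerned. In particular, if $v\subseteq D$ and $v|\alpha$ is defined, then $\R_\alpha(v|\alpha)$ is a suborder of $\R_\beta(D)$. It consists of those $(\bar p,\delta,\dot q)$ for which $\bar p$, $\delta$ and the values of $\dot q$ lie in $V_\alpha$ and $\dom(\dot q)$ is a subset of $v$ of size less than $\alpha$.

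\begin{definition}
Let $\alpha<\beta\leq\kappa$ be inaccessible and let $v\subseteq D_\beta$. We say that $e$ \emph{captures $v$ at $\alpha$} if $v|\alpha$ is defined, $e:v|\alpha\to D_\alpha$ is an embedding in $V$, and $x^\beta_b\cap\alpha=x^\alpha_{e(b)}$ for all $b\in v$.
\end{definition}

If $e$ captures $v$ at $\alpha$, then \eqref{eq_generic} gives
\begin{equation}\label{eq_capture}
p\in G_{\beta+1}\iff e(p)\in G_{\alpha+1}\qquad\text{for all }p\in\R_\alpha(v|\alpha).
\end{equation}

\begin{lemma}\label{lem_master}
Let $\alpha<\beta\leq\kappa$ be inaccessible, and let $D'$ and $D$ be options at $\alpha$ and $\beta$ respectively. Suppose $v\subseteq D$ has size less than $\beta$ and $e:v|\alpha\to D'$ is a legal embedding.
\begin{enumerate}
\item If $p\in\R_\alpha(v|\alpha)$ and $r\leq e(p)$ in $\R_\alpha(D')$, then some extension of $p$ in $\R_\beta(D)$ forces that $D_\alpha=D'$, that $r\in G_{\alpha+1}$, and that $e$ captures $v$ at $\alpha$.
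\item Suppose $u\subseteq D$ is a subdiagram, and $p\in\R_\beta(u)$ forces that $D_\alpha=D'$ and that $e\restrict(v\cap u)$ captures $v\cap u$ at $\alpha$. Then some extension of $p$ in $\R_\beta(D)$ forces that $e$ captures $v$ at $\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
In any $V[G_\beta]$ with $D_\alpha=D'$, define $q_e$ with height $\alpha$ and domain $v$ by
\[q_e(b)=\begin{cases}x^\alpha_{e(b)}\cup\{\alpha\}&\text{if $b$ is a leaf},\\ x^\alpha_{e(b)}&\text{otherwise.}\end{cases}\]
Then (Q1) is inherited from stage $\alpha$. So is (Q2) below $\alpha$, by composing the witnesses from stage $\alpha$ with $e$. At $\alpha$ itself, (Q2) is witnessed by restrictions of $e$, since $e$ is legal. So $q_e\in\Q_\beta(D)$. By \eqref{eq_generic} and (Q1), $q_e$ lies in the generic filter exactly when $e$ captures $v$ at $\alpha$. The same holds for $q_e\restrict u$ and $e\restrict(v\cap u)$.

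In each part it suffices to find a generic filter containing $p$ for which the conclusion holds. For (1), take $G_\beta$ containing $r$ and then force below $q_e$. The resulting filter contains $p$ by \eqref{eq_capture}. For (2), write $p=(\bar p,\delta,\dot q)$ and take $G_\beta$ containing $\bar p$. The condition named by $\dot q$ forces $q_e\restrict u$ into the generic filter, so the two are compatible in $\Q_\beta(u)$. By Lemma~\ref{lem_basic}(2), it is compatible with $q_e$, and we force below a common extension.
\end{proof}

\section{Preserving and destroying $\Pi^1_m$-indescribability}\label{sec_preserving}

In this section we describe the indescribability filters of $V[G]$ in terms of those of $V$ and of capturing. We first exhibit two kinds of sets in these filters.

We use a theorem of Hamkins \cite[Lemma 13]{Hamkins}. In the case we need, it says that after adding a Cohen real and then forcing with an $(\omega+1)$-strategically closed poset, a set $X\subseteq V$ belongs to $V$ as soon as $X\cap a\in V$ for all $a$ that are countable in $V$.

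\begin{lemma}\label{lem_ground}
For $m\geq1$ and inaccessible $\beta\leq\kappa$, we have $\Pi^1_m(\beta)^V\subseteq\Pi^1_m(\beta)^{V[G]}$.
\end{lemma}

\begin{proof}
Let $\alpha\leq\beta$ be inaccessible. By Hamkins's theorem, a set $X\subseteq V_\alpha$ in $V[G]$ lies in $V$ if and only if $X\cap a\in V_\alpha$ for all $a\in V_\alpha$. This is first-order over $(W_\alpha,\in,V_\alpha,X)$. By relativizing quantifiers, we can therefore translate a $\Pi^1_m$-statement about $V_\alpha$ in $V$ into an equivalent $\Pi^1_m$-statement about $(W_\alpha,\in,V_\alpha)$ in $V[G]$, uniformly in $\alpha$. Since $V_\beta\cap W_\alpha=V_\alpha$, the lemma follows from (F2).
\end{proof}

\begin{lemma}\label{lem_markers}
Let $\beta\leq\kappa$ be inaccessible and let $u\subseteq D_\beta$ be a subdiagram of size $\beta$. In $V[G]$, the set of $\alpha<\beta$ such that $u_\alpha$ is captured at $\alpha$ belongs to $\Pi^1_1(\beta)^*$.
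\end{lemma}

\begin{proof}
By richness, there is a marker $a^*\in D_\beta$ such that the range of $d_{a^*}$ is the set of nodes of $u$. Consider the inaccessible $\alpha<\beta$ such that $u_\alpha|\alpha$ is defined, $d_{a^*}[\alpha]$ is the set of nodes of $u_\alpha$, and $x^\beta_a\cap\alpha$ is stationary for all markers $a\in u_\alpha\cup\{a^*\}$. They form a set in $\Pi^1_1(\beta)^*$, by Lemma~\ref{lem_basic}(3), (F3) and normality.

Fix such an $\alpha$, and let $e^*\in V$ witness (Q2) for $a^*$ at $\alpha$. Let $e$ agree with $e^*$ on the nodes of $u_\alpha$, and let it send each marker $a\in u_\alpha$ to the marker of $D_\alpha$ with function $e^*\circ(d_a\restrict\alpha)$. Then $e\in V$ embeds $u_\alpha|\alpha$ into $D_\alpha$, and $x^\beta_s\cap\alpha=x^\alpha_{e(s)}$ for all nodes $s\in u_\alpha$. For a marker $a\in u_\alpha$, let $e_a$ witness (Q2) for $a$ at $\alpha$. The sets added at stage $\alpha$ are distinct, so $e_a$ and $e^*$ agree on $d_a[\alpha]$. Hence $e_a(a)=e(a)$, and $x^\beta_a\cap\alpha=x^\alpha_{e(a)}$.
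\end{proof}

We next show that forcing a $\Pi^1_k$-statement is a $\Pi^1_k$-property, expressed by the same formula for all rich diagrams. For posets of size $\beta$, a computation of this kind appears in \cite[Section 3]{CGL}.

For a $\beta$-diagram $D$, a \emph{$D$-name} is a set $\tau$ of at most $\beta$ pairs $(\sigma,p)$, where $\sigma\in V_\beta$ is a $\P_\beta$-name and $p\in\R_\beta(D)$. Its value under a generic filter $K$ is
\[\tau_K=\{\sigma_{G_\beta}:(\sigma,p)\in\tau\text{ for some }p\in K\}.\]
By the $\beta^+$-c.c., every $\R_\beta(D)$-name for a subset of $W_\beta$ is equivalent to a $D$-name. Every $D$-name is a $u$-name for some subdiagram $u$ of size at most $\beta$. Embeddings act on names through the second coordinate.

Call a $\beta$-diagram \emph{small} if its underlying set is contained in $\beta$. We code it by the subset of $V_\beta$ listing its nodes, markers, ranks, parents and statuses, the pairs $(s,\xi)$ with $\xi\in Z_s$, and the triples $(a,\xi,d_a(\xi))$. Let $I_\beta\subseteq V_\beta$ be the function assigning to each $\gamma<\beta$ the poset $\P_\gamma$ and the set of options at $\gamma$. Then $I_\beta\cap V_\alpha=I_\alpha$ for inaccessible $\alpha<\beta$.

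\begin{theorem}\label{thm_definable}
For each $k\leq n$ and each $\Pi^1_k$-formula $\varphi(\vec X)$, there is a $\Pi^1_k$-formula $\varphi^*$ with the following property. Suppose $\beta\leq\kappa$ is inaccessible, $U$ is a small $\beta$-diagram, $D$ is a rich $\beta$-diagram, and $e:U\to D$ is $k$-faithful. Then for all $p\in\R_\beta(U)$ and all $U$-names $\vec\tau$,
\[e(p)\forces_{\R_\beta(D)}\text{``}W_\beta\models\varphi(e(\vec\tau))\text{''}
\iff V_\beta\models\varphi^*(I_\beta,U,p,\vec\tau).\]
\end{theorem}

\begin{proof}
We use induction on $k$. Let $k=0$. The embedding $e$ is complete and $\varphi$ is first-order, so the left side holds if and only if $p$ forces $W_\beta\models\varphi(\vec\tau)$ in $\R_\beta(U)$. By locality, $\R_\beta(U)$ and its order are uniformly first-order definable over $(V_\beta,\in,I_\beta,U)$. For $\P_\beta$-names $\sigma,\sigma'\in V_\beta$, a condition $(\bar p,\delta,\dot q)$ forces $\sigma\in\sigma'$ or $\sigma=\sigma'$ exactly when $\bar p$ does so in $\P_\gamma$ for all large $\gamma<\beta$. A condition forces $\sigma\in\tau$ exactly when, densely often below it, a condition extends $r$ and forces $\sigma=\sigma'$ for some $(\sigma',r)\in\tau$. These relations are first-order. The usual clauses for connectives and quantifiers, with quantifiers ranging over the $\P_\beta$-names in $V_\beta$, now give $\varphi^*$.

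Let $k\geq1$, and write $\varphi(\vec X)$ as $\forall Y\,\neg\psi(\vec X,Y)$, where $\psi$ is $\Pi^1_{k-1}$. Let $\varphi^*$ say that there do not exist a small diagram $U'$, a $k$-faithful embedding $f:U\to U'$, a condition $p'\leq f(p)$ in $\R_\beta(U')$ and a $U'$-name $\rho$ such that
\begin{equation}\label{eq_witness}
V_\beta\models\psi^*(I_\beta,U',p',f(\vec\tau),\rho).
\end{equation}
All these objects, including $f(\vec\tau)$, are subsets of $V_\beta$, and the requirements on them other than \eqref{eq_witness} are first-order. So $\varphi^*$ is $\Pi^1_k$.

Suppose the left side fails. Then some $r\leq e(p)$ forces $W_\beta\models\psi(e(\vec\tau),\rho_0)$ for some $D$-name $\rho_0$. Take a subdiagram $u\supseteq e[U]$ of size at most $\beta$ containing all coordinates used in $r$ and $\rho_0$. Let $e'$ be a faithful embedding of a small diagram $U'$ onto $u$. Then $f=(e')^{-1}\circ e$ is $k$-faithful. By the induction hypothesis, the preimages $p'$ and $\rho$ of $r$ and $\rho_0$ satisfy \eqref{eq_witness}. So $\varphi^*$ fails.

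Conversely, suppose $U'$, $f$, $p'$ and $\rho$ witness the failure of $\varphi^*$. By Lemma~\ref{lem_extension}(1), applied to $e\circ f^{-1}$, there is a $(k-1)$-faithful $e':U'\to D$ with $e'\circ f=e$. By the induction hypothesis, $e'(p')$ forces $W_\beta\models\psi(e(\vec\tau),e'(\rho))$. Since $e'(p')\leq e(p)$, the left side fails.
\end{proof}

\begin{theorem}\label{thm_filter}
Let $1\leq m\leq n$, let $D$ be an option at $\beta\leq\kappa$, and suppose $p\in\R_\beta(D)$ forces $\dot Y\in\Pi^1_m(\beta)^*$. Then in $V$ there are a subdiagram $u\subseteq D$ of size $\beta$ and a set $B\in\Pi^1_m(\beta)^*$ such that for all $\alpha\in B$,
\begin{enumerate}
\item $\alpha$ is inaccessible, $u_\alpha|\alpha$ is defined, and $p\in\R_\alpha(u_\alpha|\alpha)$;
\item $p$ forces that if some $m$-faithful embedding captures $u_\alpha$ at $\alpha$, then $\alpha\in\dot Y$.
\end{enumerate}
We may require $u$ to contain any given subset of $D$ of size at most $\beta$.
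\end{theorem}

\begin{proof}
By (F2), there is a $D$-name $\tau$ such that $p$ forces that $W_\beta\models\upsilon_m(\tau)$, and that $\dot Y$ contains every inaccessible $\alpha<\beta$ with $W_\alpha\models\upsilon_m(\tau\cap W_\alpha)$. Let $u$ be any subdiagram of size $\beta$ containing the coordinates used in $p$ and $\tau$. Using its enumeration, identify $u$ with a small diagram on $\beta$, so that $u_\alpha=\alpha$.

Given a generic $K\subseteq\R_\beta(u)$, let $E$ be the set of $\gamma<\beta$ such that every element of $\tau_K$ of rank less than $\gamma$ belongs to $(\tau\cap V_\gamma)_K$. Since $\beta$ remains inaccessible, $E$ is a club. Let $\dot E$ be a $u$-name for it. Let $\varphi(X,E)$ be the $\Pi^1_m$-formula ``$\upsilon_m(X)$ holds and $E$ is unbounded in the ordinals''. By Theorem~\ref{thm_definable},
\[V_\beta\models\varphi^*(I_\beta,u,p,\tau,\dot E).\]
Let $B$ be the set of $\alpha$ that satisfy (1) and to which this statement reflects. Then $B\in\Pi^1_m(\beta)^*$. For $\alpha\in B$ we have $\R_\beta(u)\cap V_\alpha=\R_\alpha(u_\alpha|\alpha)$. So $\tau'=\tau\cap V_\alpha$ and $\dot E'=\dot E\cap V_\alpha$ are $(u_\alpha|\alpha)$-names, and
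\[V_\alpha\models\varphi^*(I_\alpha,u_\alpha|\alpha,p,\tau',\dot E').\]

To verify (2), let $G_{\beta+1}$ contain $p$, let $K$ be its restriction to $\R_\beta(u)$, and suppose an $m$-faithful $e$ captures $u_\alpha$ at $\alpha\in B$. By Theorem~\ref{thm_definable} at $\alpha$, the condition $e(p)\in\R_\alpha(D_\alpha)$ forces $W_\alpha\models\varphi(e(\tau'),e(\dot E'))$. By \eqref{eq_capture}, $e(p)\in G_{\alpha+1}$, and the values of $e(\tau')$ and $e(\dot E')$ are $\tau'_K$ and $\dot E'_K$. Thus $\dot E'_K\subseteq E\cap\alpha$ is unbounded in $\alpha$, and so $\alpha\in E$. This means that $\tau'_K=\tau_K\cap W_\alpha$. Hence $W_\alpha\models\upsilon_m(\tau_K\cap W_\alpha)$, and $\alpha$ belongs to the value of $\dot Y$.
\end{proof}

For a node $s\in D_\beta$ of rank $k\geq1$, let $L^\beta_s$ be the set of inaccessible $\alpha<\beta$ such that
\[x^\beta_s\cap\alpha=x^\alpha_t\quad\text{for some live node $t\in D_\alpha$ of rank $k$.}\]
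We note three immediate properties. The first and the third use Lemma~\ref{lem_basic}(3).
\begin{enumerate}
\item[(L1)] $L^\beta_s\subseteq\Tr_0(x^\beta_s)$.
\item[(L2)] If $t\in D_\alpha$ has rank $k$ and $x^\beta_s\cap\alpha=x^\alpha_t$, then $L^\beta_s\cap\alpha=L^\alpha_t$.
\item[(L3)] In the situation of (L2), $\alpha\in L^\beta_s$ if and only if $t$ is live.
\end{enumerate}

\begin{lemma}\label{lem_positive}
Let $\beta\leq\kappa$ be inaccessible, and let $A\in V$ be a set of inaccessibles below $\beta$.
\begin{enumerate}
\item Suppose $1\leq m<n$ and $A\in\Pi^1_m(\beta)^+$ in $V$. Then $A\in\Pi^1_m(\beta)^+$ in $V[G]$.
\item Suppose in addition that $s\in D_\beta$ is a live node of rank $m+1$, and that $A\subseteq Z_s$ if $s$ is a root. Then $L^\beta_s\in\Pi^1_m(\beta)^+$ in $V[G]$.
\item Suppose $\beta<\kappa$, $D_\beta=D(\beta,P)$, and $A\in\Pi^1_n(\beta)^+$ in $V$. Let $\langle P_\alpha:\alpha\in A\rangle\in V$ be such that each $P_\alpha$ is a palette at $\alpha$ and, for each $Z\in P$, all large enough $\alpha\in A$ satisfy $\alpha\in Z$ and $Z\cap\alpha\in P_\alpha$. Then $\{\alpha\in A:D_\alpha=D(\alpha,P_\alpha)\}\in\Pi^1_n(\beta)^+$ in $V[G]$.
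\item Suppose $\beta=\kappa$ and $A\in J^+$. Then $\{\alpha\in A:0\in x^\alpha_*\}$ and $\{\alpha\in A:0\notin x^\alpha_*\}$ both belong to $\Pi^1_n(\kappa)^+$ in $V[G]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $m=n$ in (3) and (4), and let $D$ be the option selected at $\beta$. Suppose some $p\in\R_\beta(D)$ forces that the complement of the set $S$ in question lies in $\Pi^1_m(\beta)^*$. Take $u$ and $B$ from Theorem~\ref{thm_filter}, with $s\in u$ in case (2). We will choose $\alpha\in A\cap B$, an option $D'$ at $\alpha$, a legal $m$-faithful $e:u_\alpha|\alpha\to D'$, and $r\leq e(p)$. By Lemma~\ref{lem_master}(1), some extension of $p$ then forces that $D_\alpha=D'$, that $r\in G_{\alpha+1}$, and that $e$ captures $u_\alpha$ at $\alpha$. This extension forces $\alpha\notin S$, whereas our choices will ensure that it forces $\alpha\in S$. Except in (4), we take $r=e(p)$.

(1) Take any $\alpha\in A\cap B$ and any $D'$. By Lemma~\ref{lem_extension}(2), there is an $(n-1)$-faithful $e$ sending all roots to dead roots. It is vacuously legal.

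(2) Take $\alpha\in A\cap B$ with $s\in u_\alpha$, and let $D'=D(\alpha,P(u,\alpha))$. If $s$ is not a root, choose $e$ as in (1). If $s$ is a root, use Lemma~\ref{lem_extension}(2) to send $s$ to a live root of color $Z_s\cap\alpha$ and all other roots to dead roots. This is legal because $\alpha\in Z_s$. In both cases $e(s)$ is live, so capturing puts $\alpha$ into $L^\beta_s$.

(3) By the assumption on the palettes, there is a club in $\beta$ on which every $\alpha\in A$ satisfies $\alpha\in Z(u)$ and $P(u,\alpha)\subseteq P_\alpha$. Take $\alpha\in A\cap B$ in this club, let $D'=D(\alpha,P_\alpha)$, and obtain $e$ from Lemma~\ref{lem_faithful}.

(4) Both $B$ and $Z(u)$ lie in $J^*$, so there is $\alpha\in A\cap B\cap Z(u)$. Let $D'=D(\alpha,P(u,\alpha))$, and obtain $e$ from Lemma~\ref{lem_faithful}. The range of $e$ omits $*$, and hence omits the children of $*$. So we may form $r$ by adding the coordinate $*$ to $e(p)$, with the value $\{0\}$ or $\emptyset$ as required.
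\end{proof}

The status of a node $s$ can now be read off from the size of $L^\beta_s$.

\begin{lemma}\label{lem_status}
Let $\beta\leq\kappa$ be inaccessible and let $s\in D_\beta$ be a node of rank $k\geq1$. The following hold in $V[G]$.
\begin{enumerate}
\item[$(\mathrm a_k)$] If $s$ is dead, then $L^\beta_s\in\Pi^1_{k-1}(\beta)$.
\item[$(\mathrm b_k)$] If $s$ is live, and $k<n$ or $\beta=\kappa$, then $L^\beta_s\in\Pi^1_k(\beta)^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $k$, for all $\beta$ at once. A dead node of rank $1$ has a nonstationary set, so $(\mathrm a_1)$ follows from (L1) and (F4).

Assume $(\mathrm a_k)$, and let $s$ be as in $(\mathrm b_k)$. We may assume that $\beta$ is $\Pi^1_k$-indescribable in $V[G]$, since otherwise the filter is improper. By Lemma~\ref{lem_ground}, it is $\Pi^1_k$-indescribable in $V$ too. By Lemma~\ref{lem_markers}, for $\Pi^1_k(\beta)^*$-almost all $\alpha$ there is a node $t_\alpha\in D_\alpha$ of rank $k$ with $x^\beta_s\cap\alpha=x^\alpha_{t_\alpha}$. We must show that almost all $t_\alpha$ are live.

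If $k=1$, then $x^\beta_s$ is stationary. So almost all $x^\alpha_{t_\alpha}$ are stationary, and those $t_\alpha$ are live. If $k>1$, then $L^\beta_s\in\Pi^1_{k-1}(\beta)^+$ by Lemma~\ref{lem_positive}(2). (When $s$ is a root we have $\beta=\kappa$, and $Z_s\in J^*$ is $\Pi^1_{n-1}$-indescribable in $V$, so that lemma applies.) By (F3) and (L2), $L^\alpha_{t_\alpha}\in\Pi^1_{k-1}(\alpha)^+$ for almost all $\alpha$. Those $t_\alpha$ are live by $(\mathrm a_k)$.

Finally, assume $(\mathrm b_k)$ with $k<n$, and let $s$ be dead of rank $k+1$. Choose a live child $s'$ of $s$ and a subdiagram $u\ni s'$ of size $\beta$. For $\Pi^1_k(\beta)^*$-almost all $\alpha$, we have $\alpha\in L^\beta_{s'}$ and $s'\in u_\alpha$, and some $e$ captures $u_\alpha$ at $\alpha$. Then $e(s')$ is live by (L3), so its parent $e(s)$ is dead, and $\alpha\notin L^\beta_s$. This proves $(\mathrm a_{k+1})$.
\end{proof}

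\begin{corollary}\label{cor_ideal}
The following hold in $V[G]$.
\begin{enumerate}
\item $\Pi^1_n(\kappa)\cap V=J$. In particular, $\kappa$ is $\Pi^1_n$-indescribable.
\item If $u\subseteq D_\kappa$ is a subdiagram of size $\kappa$, then the set of $\alpha$ such that a faithful embedding captures $u_\alpha$ at $\alpha$ belongs to $\Pi^1_n(\kappa)^*$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Sets in $J^+$ are $\Pi^1_n$-indescribable by Lemma~\ref{lem_positive}(4). If $J=\Pi^1_n(\kappa)^V$, the converse is Lemma~\ref{lem_ground}. Otherwise it suffices to show that each $Z\in\mathcal Z$ lies in $\Pi^1_n(\kappa)^*$. Let $s\in D_\kappa$ be the live root of color $Z$. By (L1), (L3) and the last clause of (Q2), we have $L^\kappa_s\subseteq Z$. Now apply $(\mathrm b_n)$.

(2) By Lemma~\ref{lem_status} and normality, almost every $\alpha$ has the property that each node $s\in u_\alpha$ of positive rank is live if and only if $\alpha\in L^\kappa_s$. By (L3), any embedding capturing $u_\alpha$ at such an $\alpha$ is faithful. Now apply Lemma~\ref{lem_markers}.
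\end{proof}

\section{$\square_n(\kappa)$ can hold nontrivially at a $\Pi^1_n$-indescribable cardinal}\label{sec_square}

The square sequence comes from the roots $*$. In $V[G]$, for $\beta\in\Tr_{n-1}(\kappa)$, let
\[C_\beta=x^\beta_*\cup L^\beta_*.\]
By (Q1), $L^\beta_*$ is exactly the set of inaccessible elements of $C_\beta$.

\begin{theorem}\label{thm_sequence}
In $V[G]$, the sequence $\langle C_\beta:\beta\in\Tr_{n-1}(\kappa)\rangle$ witnesses $\square_n(\kappa)$.
\end{theorem}

\begin{proof}
First we check that $C_\beta\in\Pi^1_{n-1}(\beta)^+$. For $n=1$, this holds because $x^\beta_*$ is stationary. For $n>1$, the cardinal $\beta$ is $\Pi^1_{n-1}$-indescribable in $V$ by Lemma~\ref{lem_ground}. Since $*$ has color $\beta$, Lemma~\ref{lem_positive}(2) gives $L^\beta_*\in\Pi^1_{n-1}(\beta)^+$.

Next let $\alpha\in\Tr_{n-1}(C_\beta)$. Then $\alpha$ is inaccessible and $C_\beta\cap\alpha$ is stationary. By (L1) and (F4), $x^\beta_*\cap\alpha$ is stationary. By (Q2), there is a root $t\in D_\alpha$ of color $\alpha$ with $x^\beta_*\cap\alpha=x^\alpha_t$. We claim that $t$ is live. For $n=1$, this holds because $x^\alpha_t$ is stationary. For $n>1$, the set $L^\alpha_t=L^\beta_*\cap\alpha$ of inaccessible elements of $C_\beta\cap\alpha$ is $\Pi^1_{n-1}$-indescribable, so the claim follows from $(\mathrm a_n)$ of Lemma~\ref{lem_status}. The only live root of color $\alpha$ is $*$, so $t=*$. Hence $\alpha\in L^\beta_*\subseteq C_\beta$, and $C_\beta\cap\alpha=C_\alpha$ by (L2). We have shown that the sequence is a coherent sequence of $n$-clubs.

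Suppose $C$ were a thread. Then $\Tr_{n-1}(C)\in\Pi^1_n(\kappa)^*$ by (F3). By Lemma~\ref{lem_positive}(4), there are $\alpha,\alpha'\in\Tr_{n-1}(C)$ with $0\in C_\alpha$ and $0\notin C_{\alpha'}$. This is impossible, since $C_\alpha=C\cap\alpha$ and $C_{\alpha'}=C\cap\alpha'$.
\end{proof}

\begin{restatesquare}
Suppose $1\leq n<\omega$ and $\kappa$ is $\Pi^1_n$-indescribable. There is a forcing extension, cofinality-preserving if $\GCH$ holds, in which
\begin{enumerate}
\item $\square_n(\kappa)$ holds,
\item for $1\leq m\leq n$ and $\beta\leq\kappa$, a set $A\in P(\beta)^V$ is $\Pi^1_m$-indescribable in $\beta$ if and only if it was so in $V$, and
\item $\kappa$ is $\kappa^+$-$\Pi^1_n$-indescribable if it was so in $V$.
\end{enumerate}
\end{restatesquare}

\begin{proof}
Force with $\P_{\kappa+1}$ for $J=\Pi^1_n(\kappa)$, so that all palettes are empty. Lemma~\ref{lem_cofinalities} gives the assertion on cofinalities, and Theorem~\ref{thm_sequence} gives (1). In (2), we may assume that $\beta$ is inaccessible and that $A$ consists of inaccessibles. One direction is Lemma~\ref{lem_ground}, and the other is given by parts (1), (3) and (4) of Lemma~\ref{lem_positive}. By (2), the sets $T^\zeta(\kappa)$, computed with maps $h_\zeta$ from $V$, are the same in $V$ and in $V[G]$, and they are positive in both models or in neither. Since $\kappa^+$ is preserved, (3) follows.
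\end{proof}

\begin{remark}
In \cite[Section 2]{CGL}, $\square_n(\kappa)$ is said to hold \emph{trivially} if it has a witness with $\Tr_{n-1}(C_\beta)=\emptyset$ for all indices $\beta$ in some club. By (F3), this equation fails whenever $\beta$ is $\Pi^1_n$-indescribable. So the principle holds nontrivially in the model of Theorem~\ref{thm_square} as soon as $\Tr_n(\kappa)$ is $\Pi^1_1$-indescribable in $V$, and in particular if $\kappa$ is $\kappa^+$-$\Pi^1_n$-indescribable.
\end{remark}

\section{Consistency of $\square_n(\kappa)$ with $\Refl_n(\kappa)$}\label{sec_reflection}

We return to an arbitrary $J$ and show that the same forcing yields reflection. It is essential here that capturing embeddings belong to $V$, which is the purpose of the markers.

\begin{theorem}\label{thm_reflects}
If $J$ is an $n$-reflection ideal, then $\Refl_n(\kappa)$ holds in $V[G]$.
\end{theorem}

\begin{proof}
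By Corollary~\ref{cor_ideal}, $\kappa$ is $\Pi^1_n$-indescribable in $V[G]$. Suppose $p\in\R_\kappa(D_\kappa)$ forces that $\dot S\subseteq\kappa$ is $\Pi^1_n$-indescribable. We will find $\beta<\kappa$ and an extension of $p$ forcing $\dot S\cap\beta\in\Pi^1_n(\beta)^+$. We work in $V$.

We may assume that $\dot S$ is a $u$-name and $p\in\R_\kappa(u)$, where $u\subseteq D_\kappa$ is a subdiagram of size $\kappa$. Let $A$ be the set of inaccessible $\alpha\in Z(u)$ for which there are a condition $p_\alpha\leq p$ in $\R_\kappa(u)$, a palette $P_\alpha$, and a faithful embedding $e_\alpha:u_\alpha|\alpha\to D(\alpha,P_\alpha)$ such that
\[p_\alpha\forces\text{``$\alpha\in\dot S$, $D_\alpha=D(\alpha,P_\alpha)$, and $e_\alpha$ captures $u_\alpha$ at $\alpha$''.}\]
The forced statement depends only on the generic filter for the complete suborder $\R_\kappa(u)$. So by Corollary~\ref{cor_ideal}, $p$ forces $\dot S\setminus A\in\Pi^1_n(\kappa)$. Hence $p$ forces that $A$ is $\Pi^1_n$-indescribable, and the same corollary gives $A\in J^+$.

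Fix witnesses for all $\alpha\in A$. Write $p_\alpha=(\bar p_\alpha,\delta_\alpha,\dot q_\alpha)$, and pad so that $\delta_\alpha\geq\alpha$ and $u_\alpha\subseteq\dom(\dot q_\alpha)$. Then
\begin{equation}\label{eq_local}
\bar p_\alpha\forces\text{``$D_\alpha=D(\alpha,P_\alpha)$, and $\dot q_\alpha(b)\cap\alpha=x^\alpha_{e_\alpha(b)}$ for all $b\in u_\alpha$''.}
\end{equation}
Since $e_\alpha$ is faithful, we also have $P(u,\alpha)\subseteq P_\alpha$.

By hypothesis, $\Tr_n(A)\in J^+$. The filter $J^*$ contains $Z(u)$ and all clubs. So there is $\beta\in\Tr_n(A)\cap Z(u)$ such that $u_\beta|\beta$ is defined and $\R_\beta(u_\beta|\beta)$ contains $p$ and all $p_\alpha$ with $\alpha\in A\cap\beta$. Let $D=D(\beta,P(u,\beta))$. By Lemma~\ref{lem_faithful}, there is a legal faithful embedding $f:u_\beta|\beta\to D$. Let $\dot T$ be an $\R_\beta(D)$-name for
\[\{\alpha\in A\cap\beta:f(p_\alpha)\in G_{\beta+1}\}.\]

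\begin{claim}
Some $r\in\R_\beta(D)$ forces that $\dot T$ is $\Pi^1_n$-indescribable in $\beta$.
\end{claim}

\begin{proof}
Otherwise the weakest condition forces $\beta\setminus\dot T\in\Pi^1_n(\beta)^*$. Apply Theorem~\ref{thm_filter} to get a subdiagram $w\supseteq f[u_\beta]$ of $D$ and a set $B\in\Pi^1_n(\beta)^*$. Every live root of $D$ other than $*$ has its color in $P(u,\beta)$. So for club many $\alpha<\beta$,
\begin{enumerate}
\item[(i)] $w_\alpha\cap f[u_\beta]=f[u_\alpha]$, and
\item[(ii)] every live root in $w_\alpha$ other than $*$ has color $Z_s\cap\beta$ for some live root $s\in u_\alpha$.
\end{enumerate}
Since $A\cap\beta$ is $\Pi^1_n$-indescribable, there is such an $\alpha$ in $A\cap B$. From (ii) and $\alpha\in Z(u)$ we get $\alpha\in Z(w)$ and $P(w,\alpha)\subseteq P(u,\alpha)\subseteq P_\alpha$. By Lemma~\ref{lem_faithful}, the faithful embedding $e_\alpha\circ f^{-1}$ of $f[u_\alpha]|\alpha$ extends to a legal faithful embedding
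\[e:w_\alpha|\alpha\to D(\alpha,P_\alpha).\]
By \eqref{eq_local}, the condition $f(p_\alpha)\in\R_\beta(f[u_\beta])$ forces that $D_\alpha=D(\alpha,P_\alpha)$ and that $e\restrict f[u_\alpha]$ captures $f[u_\alpha]$ at $\alpha$. By (i) and Lemma~\ref{lem_master}(2), some extension of $f(p_\alpha)$ forces that $e$ captures $w_\alpha$ at $\alpha$. Since $\alpha\in B$, this extension forces $\alpha\notin\dot T$. But $f(p_\alpha)$ forces $\alpha\in\dot T$, a contradiction.
\end{proof}

The condition $r$ forces $\dot T\neq\emptyset$, so it is compatible with some $f(p_\alpha)$. We may therefore assume $r\leq f(p)$. By Lemma~\ref{lem_master}(1), some $p'\leq p$ in $\R_\kappa(D_\kappa)$ forces that $D_\beta=D$, that $r\in G_{\beta+1}$, and that $f$ captures $u_\beta$ at $\beta$.

Let $G$ contain $p'$, and let $S$ and $T$ be the values of $\dot S$ and $\dot T$. Then $T$ is $\Pi^1_n$-indescribable in $\beta$ in $V[G_{\beta+1}]$, and hence in $V[G]$. If $\alpha\in T$, then $p_\alpha\in G$ by \eqref{eq_capture}, so $\alpha\in S$. Thus $S\cap\beta\supseteq T$ is $\Pi^1_n$-indescribable in $\beta$.
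\end{proof}

When $\mathcal Z\neq\emptyset$, a badly chosen palette can destroy the indescribability of a cardinal below $\kappa$. So the iterated traces need a separate argument.

\begin{proposition}\label{prop_great}
If $J^*$ is closed under $\Tr_n$ in $V$, then $\kappa$ is $\kappa^+$-$\Pi^1_n$-indescribable in $V[G]$.
\end{proposition}

\begin{proof}
Since $\kappa^+$ is preserved, we may use the maps $h_\zeta$ from $V$ in both models. Write $T^\zeta$ for $T^\zeta(\kappa)^{V[G]}$. Let $u\subseteq D_\kappa$ be any subdiagram of size $\kappa$. Let $X_u$ be the set of inaccessibles in $Z(u)$, and put $X^\zeta_u=T^\zeta(X_u)^V$. By the hypothesis and normality, $X^\zeta_u\in J^*$ for all $\zeta<\kappa^+$. In $V[G]$, let
\[M_u=\{\alpha\in X_u:D_\alpha=D(\alpha,P(u,\alpha))\}.\]

We show by induction on $\zeta$ that $M_u\cap X^\zeta_u\subseteq T^\zeta$. The initial and limit steps are immediate. Let $\beta\in M_u\cap X^{\zeta+1}_u$. Then $X^\zeta_u\cap\beta$ is $\Pi^1_n$-indescribable in $V$, and Lemma~\ref{lem_positive}(3) applies to it with $P=P(u,\beta)$ and $P_\alpha=P(u,\alpha)$. So $M_u\cap X^\zeta_u\cap\beta$ is $\Pi^1_n$-indescribable in $V[G]$. It is contained in $T^\zeta$, and hence $\beta\in T^{\zeta+1}$.

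Now suppose some $p$ forces $\kappa\setminus T^\zeta\in\Pi^1_n(\kappa)^*$. Take $u$ and $B$ from Theorem~\ref{thm_filter}, and pick $\alpha\in B\cap X^\zeta_u$. By Lemmas \ref{lem_faithful} and \ref{lem_master}(1), some extension of $p$ forces that $D_\alpha=D(\alpha,P(u,\alpha))$ and that a faithful embedding captures $u_\alpha$ at $\alpha$. The first statement gives $\alpha\in M_u\cap X^\zeta_u\subseteq T^\zeta$, and the second gives $\alpha\notin T^\zeta$. This is a contradiction.
\end{proof}

\begin{restatereflection}
Suppose $1\leq n<\omega$ and $J$ is an $n$-reflection ideal on $\kappa$. There is a forcing extension, cofinality-preserving if $\GCH$ holds, in which
\begin{enumerate}
\item $\square_n(\kappa)$ holds,
\item $\Refl_n(\kappa)$ holds, and
\item $\kappa$ is $\kappa^+$-$\Pi^1_n$-indescribable, provided that $J$ is strong.
\end{enumerate}
Moreover, if $\Refl_n(\kappa)$ holds in $V$, then it holds in the extension of Theorem~\ref{thm_square}.
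\end{restatereflection}

\begin{proof}
Force with the iteration $\P_{\kappa+1}$ defined from $J$, and apply Lemma~\ref{lem_cofinalities}, Theorems \ref{thm_sequence} and \ref{thm_reflects}, and Proposition~\ref{prop_great}. If $\Refl_n(\kappa)$ holds, then by Lemma~\ref{lem_refl_ideal} we may take $J=\Pi^1_n(\kappa)$, which gives the forcing of Theorem~\ref{thm_square}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_equi}]
Statement (1) implies (2), and (2) implies (3) by Lemma~\ref{lem_refl_ideal}. If (3) holds, then (1) holds in a forcing extension by Theorem~\ref{thm_reflection}. If $\lambda$ is $\Pi^1_{n+1}$-indescribable, then by Proposition~\ref{prop_below}, $V_\lambda$ is a set model of $\ZFC$ with a strong $n$-reflection ideal. The remaining assertions follow from Theorem~\ref{thm_reflection} and the second incompleteness theorem.
\end{proof}

\section{An application to simultaneous reflection}\label{sec_simultaneous}

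The principle $\Refl_n(\kappa,\mu)$ says that $\kappa$ is $\Pi^1_n$-indescribable and that $\bigcap_{i<\mu}\Tr_n(S_i)\neq\emptyset$ whenever each $S_i$ lies in $\Pi^1_n(\kappa)^+$. By \cite[Theorem 7.1]{CGL}, if $\square_n(\kappa)$ holds at a $\Pi^1_n$-indescribable cardinal, then $\Refl_n(\kappa,2)$ fails. Together with Theorem~\ref{thm_reflection}, this gives the following separation. It was obtained in \cite{CGL} for $n=1$ from a $\Pi^1_2$-indescribable cardinal.

\begin{corollary}
Suppose $1\leq n<\omega$ and $\kappa$ carries an $n$-reflection ideal; for example, suppose $\Refl_n(\kappa)$ holds. Then in some forcing extension $\Refl_n(\kappa)$ holds and $\Refl_n(\kappa,2)$ fails.
\end{corollary}

Question 8.3 of \cite{CGL} asks whether $\Refl_1(\kappa,2)$ can be separated from $\Refl_1(\kappa,3)$ in the same way. It cannot, by an argument familiar from stationary sets.

\begin{proposition}
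$\Refl_n(\kappa,2)$ implies $\Refl_n(\kappa,k)$ for every finite $k\geq2$.
\end{proposition}

\begin{proof}
Assume $\Refl_n(\kappa,k)$ with $k\geq2$, and let $S_0,\dots,S_k\in\Pi^1_n(\kappa)^+$. For any $n$-club $C$, a point of $\Tr_n(S_0\cap C)\cap\Tr_n(S_1)$ lies in $C$. So $T=\Tr_n(S_0)\cap\Tr_n(S_1)$ is $\Pi^1_n$-indescribable. Let $\beta$ be a point at which the $k$ sets $T,S_2,\dots,S_k$ all reflect. By (F4), $S_0$ and $S_1$ reflect at $\beta$ too.
\end{proof}

\section{Questions}

Our diagrams have finite height, and Theorem~\ref{thm_definable} uses one rank for each quantifier. Well-founded forests of infinite rank are the natural candidates for the transfinite levels studied in \cite{BW} and \cite{BC}, but we have not treated limit ranks.

\begin{question}
Do Theorems \ref{thm_square} and \ref{thm_reflection} have analogues for $\Pi^1_\xi$-indescribability when $\omega\leq\xi<\kappa^+$?
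\end{question}

\begin{question}
Is $\Refl_n(\kappa,2)+\neg\Refl_n(\kappa,\omega)$ consistent relative to large cardinals?
\end{question}

\begin{question}
Is $\Refl_n(\kappa)$ consistent with the Brickhill--Welch principle $\square^n(\kappa)$, whose coherence requirement is not restricted to $\Pi^1_{n-1}$-indescribable points?
\end{question}

\end{document}
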